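\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}

\title{\boldmath Can Leptons be naturally Composite?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Leptons have been proposed to be bound states of three pre-leptons, confined by $SU(3)$ leptocolor, while quarks stay elementary. The proposed spectrum is free of gauge anomalies, but does not meet 't Hooft's naturalness conditions. We solve these conditions, anomaly matching together with decoupling for every pre-lepton mass matrix, for a family group $SU(n)_F$ with arbitrary $n$. Among three-body spectra without exotic trinification charges, solutions exist only for $n=1$ and $n=3$, and we find all of them. The smallest three-family solution consists of a sextet of lepton families, a triplet of mirror families and two neutral decuplets. It matches the global anomalies as well. The mirror leptons cannot be avoided, and pre-lepton number must be broken. The results are group theoretical; the confining dynamics is not derived.}

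\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Ever since preons were first discussed, the main difficulty has been to understand why a bound state should be far lighter than its inverse size. 't Hooft's answer \cite{tHooft} was an unbroken chiral symmetry, and it came with two conditions. The composites must reproduce the anomalies of their constituents. They must also be able to decouple \cite{AC} when their constituents are made heavy. We call a spectrum which obeys both conditions natural.

Natural spectra are scarce. 't Hooft found none in QCD with more than two flavors. The decoupling condition was later recast as a persistent mass condition \cite{PW}, related to superalgebra representations \cite{Schwimmer}, and justified for vector-like gauge theories \cite{VW}. Recently, Ciambriello et al.\ \cite{C1,C2} have excluded all integer solutions in $SU(N_c)$ QCD whenever the number of flavors is at least the smallest prime factor of $N_c$. Current model building relies instead on chiral confining groups, such as $SU(15)$ \cite{Dobrescu,Assi}, with quarks and leptons both composite.

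A different option is to make only the leptons composite. Leptocolor $SU(3)_{\ell C}$ was introduced \cite{FL} as a spontaneously broken partner of color. It was then combined with trinification \cite{tri} into quartification \cite{BMW}, and with an $SU(3)_F$ family group \cite{Ma}. Davidson \cite{D} proposed to let it confine. His massless composites transform under $SU(3)_L\times SU(3)_R\times SU(3)_F$ as
\begin{equation}
 S_0=(3,3^\star,3)+(1,1,10^\star)~,
 \label{S0}
\end{equation}
and cancel the gauge anomalies of the spectator quarks.

That proposal leaves two problems. First, as stated in \cite{D}, the matching equations which involve the pre-lepton number $U(1)_V$ fail, and it was left open how the model could be made natural. Second, the number of families is inferred by equating to $27$ the anomaly of a single symmetric rank three tensor of $SU(n)_F$. This depends on the choice of tensor. The mixed symmetry tensor has anomaly $n^2-9$ and gives $n=6$, while the antisymmetric one has $\frac12(n-3)(n-6)$ and gives $n=12$.

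We settle both problems at the group theoretical level, without changing the gauge group or the elementary fermions. Call a spectrum exotic-free if, apart from states which can have a gauge invariant mass, it contains only leptons $(3,3^\star)$, mirror leptons $(3^\star,3)$ and trinification singlets. Our main result is the following.

\medskip\noindent{\em A natural exotic-free spectrum of three pre-lepton composites exists if and only if $n=1$ or $n=3$, and only with $U(1)_V$ broken. For $n=1$ it is $(3,3^\star)$. For $n=3$ the solutions form a single sequence, whose smallest member is}
\begin{equation}
 S_1=(3,3^\star,6^\star)+(3^\star,3,3^\star)+2\,(1,1,10)~.
 \label{S1}
\end{equation}

\noindent The three observed families thus appear as six minus three. There is no conflict with \cite{C1,C2}, since the flavor group is smaller than that of QCD and has no $U(1)$ factor. Composite fermions protected by non-abelian symmetries alone were considered, in other models, by Georgi and Preskill \cite{GP}.

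\section{Heavy pre-leptons, light composites}
\label{sec:tests}

The left handed fermions are those of \cite{D}, with the number of families left open:
\begin{equation}
 \begin{array}{|c||c|c||c|c|c|}
 \hline & C & \ell C & L & R & F\\ \hline
 \hline q_L & 3 & 1 & 3^\star & 1 & n\\
 \hline \bar q_L & 3^\star & 1 & 1 & 3 & n\\
 \hline \lambda_L & 1 & 3^\star & 3 & 1 & n^\star\\
 \hline \bar\lambda_L & 1 & 3 & 1 & 3^\star & n^\star\\
 \hline \end{array}
\end{equation}
The quarks are spectators. The flavor group of the confining sector is
\begin{equation}
 G=SU(3)_L\times SU(3)_R\times SU(n)_F~.
\end{equation}
We use the same symbol for a representation and for its character, with $L,R,F$ denoting the three fundamentals. The pre-leptons $\lambda_L$ and $\lambda_R=\bar\lambda_L^\dagger$ then transform as
\begin{equation}
 A=LF^\star~,\qquad B=RF~,
\end{equation}
respectively, and both carry $V=\frac13$. We set $U(1)_V$ aside until section \ref{sec:V}.

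A representation is called real if it admits an invariant non-degenerate symmetric form, that is, if left handed fermions in it can all be given Dirac or Majorana masses. Equivalently, it is self-conjugate and contains each pseudo-real irreducible representation an even number of times. The second description also applies to combinations with negative integer coefficients. We write $S\simeq S'$ when $S-S'$ is real, so that $-r\simeq r^\star$. Spectra are finite, and are classified up to this equivalence.

A leptocolor singlet with net pre-lepton numbers $n_L,n_R$ has $n_L+n_R=3V$ with integer $V$, and is a fermion when $V$ is odd. Its trialities are $n_L,n_R$ and its $n$-ality is $n_R-n_L$. Any scalars are taken to have the quantum numbers of pre-lepton bilinears, so they do not alter these rules. An exotic-free spectrum has the form
\begin{equation}
 S\simeq LR^\star\rho+N~,
 \label{form}
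\end{equation}
where $\rho$ and $N$ are integer combinations of $SU(n)_F$ representations. Negative terms in $\rho$ stand for mirror leptons.

By a three-body state we mean one whose flavor content occurs in $(A+B)^3$ or its conjugate. Gluons and derivatives are allowed, and so are both helicities. This freedom is needed already in \cite{D}: the decuplet in eq.(\ref{S0}) is totally antisymmetric in the nine flavors of $\lambda_L$, so the Pauli principle forbids it as a bare product of three fields. For three-body spectra, $\rho$ is built from the constituents of $F^2F^\star$, and $N$ from those of $F^3$ and their conjugates.

The two conditions are these.

\medskip\noindent (i) Matching: The $SU(3)_L^3$, $SU(3)_R^3$ and (for $n\geq3$) $SU(n)_F^3$ anomalies of $S$ must equal $3n$, $-3n$ and $-18$, respectively. For eq.(\ref{form}), the first two say that
\begin{equation}
 \dim\rho=n~.
 \label{dim}
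\end{equation}

\noindent (ii) Decoupling: A pre-lepton mass matrix is an arbitrary linear map $m:A\rightarrow B$. It is a background value for Higgs fields in $(3^\star,3,n\times n)$, the fields $\phi_S+\phi_A$ of \cite{D}. Let $H\subset G$ be the subgroup which leaves $m$ invariant. If $m$ is invertible, all of $S$ must be real under $H$. If $m$ is singular, let $K$ be the identity component of the normal subgroup of $H$ which acts trivially on the massless pre-leptons. The part of $S$ charged under $K$ must then be real under $H$.

\medskip
Call an element of $G$ balanced if it has the same eigenvalues on $A$ and on $B$. An invertible $m$ invariant under a closed subgroup exists precisely when $A$ and $B$ are equivalent representations of that subgroup. In particular, decoupling requires the character $S(h)$ to be a real number at every balanced $h$.

There is also a useful sufficient criterion. Suppose that
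\begin{equation}
 S\simeq Y~,\qquad Y(h)=0\quad\text{for all balanced }h~,
 \label{crit}
\end{equation}
where $Y$ is an integer combination of representations of $G$. For invertible $m$, every element of $H$ is balanced. Then $Y$ restricts to zero and $S$ is real under $H$.

Singular masses are covered too, provided that

\medskip\noindent $(\ast)$ {\em every $h\in H$ which commutes with a non-trivial one-parameter subgroup of $K$ is balanced.}

\medskip\noindent To see this, consider a coset $hK$. If each of its elements fixes a non-zero vector in the Lie algebra of $K$, then $Y$ vanishes on the coset by $(\ast)$. Otherwise, choose $h$ in the coset with $1-\mathrm{Ad}\,h$ invertible on that Lie algebra. The orbit $\{khk^{-1}:k\in K\}$ is then open in $hK$. It is also compact, so it fills the connected set $hK$. In both cases $Y$ is constant on the coset. Hence $Y$ contains no representation charged under $K$, and the charged part of $S$ is real.

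The single family case follows at once. Eq.(\ref{dim}) gives
\begin{equation}
 S\simeq(3,3^\star)=AB^\star\simeq A(B-A)^\star~,
\end{equation}
which matches the anomalies and is of the form (\ref{crit}). As for $(\ast)$, the states charged under the one-parameter subgroup are massive, so $h$ has the same eigenvalues on them in $A$ and in $B$. At most one neutral state is left in each, and its eigenvalue is fixed by $\det_A h=\det_B h=1$. The single family spectrum is therefore natural.

\section{Family counting}
\label{sec:count}

We now show that decoupling rules out every $n$ other than $1$ and $3$. Only invertible masses are needed.

\medskip\noindent (i) Even $n$: The symplectic form in family space provides a mass matrix invariant under $SU(3)_V\times Sp(n)$, where $SU(3)_V$ is the diagonal subgroup $L=R$. The $SU(3)_V$ octets in $S$ are $(8,\rho)$. Fermionic composites have odd $n$-ality, so all $Sp(n)$ constituents of $\rho$ are pseudo-real. Each must then occur an even number of times.

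Write $n=2^p n'$ with $n'$ odd, and decompose family space as $(\mathbb C^2)^{\otimes p}\otimes\mathbb C^{n'}$. The group $Sp(n)$ contains $i\sigma_1,i\sigma_3$ on the first factor, and $\sigma_1,\sigma_3$ on each of the next $p-1$. In a representation of odd $n$-ality these remain $p$ mutually commuting pairs of anticommuting operators, so its dimension is divisible by $2^p$. Thus $2^{p+1}$ divides $\dim\rho$, contradicting eq.(\ref{dim}). The number of constituents played no role here.

\medskip\noindent (ii) $n\geq4$: With $z=e^{i\theta}$, define
\begin{equation}
 P=z^{-1}-z+z^2~,\qquad [k]=\frac{\sin(k\theta/2)}{\sin(\theta/2)}~,
\end{equation}
and consider the characters
\begin{equation}
\begin{split}
 L=R^\star&=P\,[3]=z^{-2}+z^{-1}+z^3~,\\
 F&=P\,[n]=z^{-(n+1)/2}\left(1+z+z^3+z^4+\dots+z^{n-1}+z^{n+2}\right)~.
\end{split}
\label{circle}
\end{equation}
They have positive coefficients and traceless weights, and so define a $U(1)\subset G$. Since $LF^\star=PP^\star[3][n]=RF$, all its elements are balanced. (The same kind of factorization underlies homometric sets \cite{RS}.) Consequently, $L^2\rho+N$ must be invariant under $z\rightarrow1/z$.

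For a three-body spectrum we can write
\begin{equation}
 \rho=a_1F+a_2F^\star\,\Lambda^2F+a_3F^\star\,\mathrm{Sym}^2F~,
\end{equation}
with integer $a_i$. The extreme powers of $z$ are read off eq.(\ref{circle}):
\begin{equation}
 \begin{array}{|c||c|c|}
 \hline & \text{highest} & \text{lowest}\\ \hline
 \hline L^2F^\star\,\mathrm{Sym}^2F & (3n+19)/2 & -(3n+13)/2\\
 \hline L^2F^\star\,\Lambda^2F & (3n+13)/2 & -(3n+11)/2\\
 \hline L^2F & (n+15)/2 & -(n+9)/2\\
 \hline N & \leq(3n+9)/2 & \geq-(3n+9)/2\\
 \hline \end{array}
\end{equation}
The highest power in the first row has no partner, so $a_3=0$. The same then holds for the second row, so $a_2=0$. Eq.(\ref{dim}) leaves $\rho=F$.

It remains to show that no singlet sector can rescue this $\rho$. Fix $\theta=2\pi/3n$, and let $h_1=(h_L,h_R,h_F)$ be the corresponding element of the $U(1)$. The exponents $0,1,3,\dots,n-1,n+2$ cover each residue modulo $n$ once. The eigenvalues of $h_F^3$ are therefore the $n$-th roots of unity times $e^{-i\pi(n+1)/n}$, a set closed under complex conjugation. Now put
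\begin{equation}
 h_2=(\Omega,\Omega,h_F)~,\qquad
 \Omega=\mathrm{diag}(1,\omega,\omega^2)~,\qquad \omega=e^{2\pi i/3}~.
\end{equation}
Its eigenvalues on $A$ and on $B$ are all the cube roots of the eigenvalues of $h_F^{-3}$ and of $h_F^3$, respectively. Hence $h_2$ is balanced as well.

The singlets cannot tell $h_1$ from $h_2$, and the lepton character vanishes at $h_2$. Decoupling thus requires
\begin{equation}
 S(h_1)-S(h_2)=P^2[3]^2\rho(h_F)=P^3[3]^2[n]
 \label{clash}
\end{equation}
to be real. The factors $[3]$ and $[n]$ are real and non-zero, whereas
\begin{equation}
 P=\cos2\theta-2i\sin\theta\,(1-\cos\theta)~.
\end{equation}
For $n\geq4$ we have $0<\theta\leq\pi/6$. Then $\cos2\theta\geq\frac12$ and $0<2\sin\theta(1-\cos\theta)\leq1-\frac{\sqrt3}{2}$, which gives
\begin{equation}
 -\frac{\pi}{12}\leq\arg P<0~.
 \label{arg}
\end{equation}
So $P^3$ is not real, and $n\geq4$ is excluded.

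\medskip
This last step holds for arbitrary $N$. If there are no mirror leptons, eq.(\ref{dim}) allows only $\rho=F$, $\rho=F^\star$, or $n$ singlets. The phase in eq.(\ref{clash}) is then that of $P^3$, $P$ or $P^2$, and none of these is real by eq.(\ref{arg}). Mirror-free spectra of the form (\ref{form}) with $n\geq4$ are therefore excluded for any number of constituents.

\section{Sextet leptons, triplet mirrors}
\label{sec:three}

For $n=3$ there is a subgroup $SU(3)\subset G$ on which $L=F$ and $R=F^\star$, so that $A=B=1+8$. The spectrum restricts to $F^2\rho+N$, and this must be real. Decoupling therefore determines the neutral sector completely:
\begin{equation}
 N\simeq-F^2\rho~,\qquad S\simeq(LR^\star-F^2)\,\rho~.
 \label{dark}
\end{equation}
The family anomaly is then matched automatically. If $\mathcal A(\rho)$ is the anomaly of $\rho$, that of $S$ is
\begin{equation}
 9\mathcal A(\rho)-\big(9\mathcal A(\rho)+6\dim\rho\big)=-18~.
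\end{equation}

A three-body $\rho$ is a combination of $3$, $6^\star$ and $15$. The product $F^2\times15$ contains a $35$ and no $35^\star$, and a $35$ is not a three-body state. The other two products are $F^2\times3\simeq10$ and $F^2\times6^\star\simeq10^\star$, so they cannot cancel it, and the $15$ is absent. With eq.(\ref{dim}), the candidates are
\begin{equation}
 S_b=(1-2b)\,(3,3^\star,3)+b\,(3,3^\star,6^\star)+(3b-1)\,(1,1,10)~,
 \label{Sb}
\end{equation}
with integer $b$. The cases $b=0$ and $b=1$ are equivalent to eqs.(\ref{S0}) and (\ref{S1}).

Next, consider $SU(3)_V\times SU(2)$, with $F=2+1$. Here too $A$ and $B$ are equivalent. Each of $3$ and $6^\star$ contains one doublet, so the pseudo-real representation $(8,2)$ occurs $1-b$ times in $S_b$. Hence
\begin{equation}
 b\ \text{must be odd}~.
\end{equation}
In particular, $S_0$ is not natural even when $U(1)_V$ is ignored: an $(8,2)$ remains massless although all pre-leptons are heavy.

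We now prove that every $S_b$ with odd $b$ is natural. Since $AB^\star=(3,3^\star,6^\star+3)$, we have $S_b\simeq b\,AB^\star+(1-3b)S_0$. Both $AA^\star$ and $S_0+S_0^\star$ are real, and $1-3b$ is even. Therefore
\begin{equation}
 S_b\simeq Y=b\,A(B-A)^\star+\frac{1-3b}{2}\,(S_0-S_0^\star)~.
 \label{Y}
\end{equation}
Three things have to be checked.

\medskip\noindent (i) Invertible masses: The first term of $Y$ vanishes at balanced elements. For the second, the character identity $10=F^3-2FF^\star+1$ gives
\begin{equation}
 S_0-S_0^\star=LR^\star F-L^\star RF^\star+F^{\star3}-F^3~.
\end{equation}
This vanishes if $F=0$. Otherwise, $LF^\star=RF$ allows us to write $L=uF$ and $R=uF^\star$ for some complex number $u$. Using $\Lambda^2L=L^\star$ and $\mathrm{Sym}^2L=L^2-L^\star$, and likewise for $R$ and $F$,
\begin{equation}
\begin{split}
 \Lambda^2A&=L^\star F^{\star2}+L^2F-2L^\star F~,\\
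 \Lambda^2B&=R^\star F^2+R^2F^\star-2R^\star F^\star~.
\end{split}
\end{equation}
At a balanced element we thus have
\begin{subequations}
\begin{align}
 0=\Lambda^2A-\Lambda^2B&=(u^2-u^\star)(F^3-F^{\star3})~,\label{wedge}\\
 S_0-S_0^\star&=(|u|^2-1)(F^3-F^{\star3})~.\label{Phi}
\end{align}
\end{subequations}
By eq.(\ref{wedge}), either $F^3$ is real, or $|u|=1$, or $u=0$. In the first two cases eq.(\ref{Phi}) vanishes.

In the third case $L=R=0$, so $h_L$ and $h_R$ are conjugate to $\Omega$, and $h_L^3=h_R^3=1$. The equality $A(h^3)=B(h^3)$ then says that $\mathrm{tr}\,h_F^3=F^3-3FF^\star+3$ is real. So $F^3$ is real again. This establishes eq.(\ref{crit}).

\medskip\noindent (ii) Singular masses: We must verify $(\ast)$. Diagonalize $h$ together with the generator of the one-parameter subgroup. Let $\alpha_i,\beta_i,\gamma_i$ be the eigenvalues of $h_L,h_R,h_F$, and let $l_i,r_i,f_i$ be the corresponding weights of the generator. The states of $A$ have weights $l_i-f_a$ and eigenvalues $\alpha_i/\gamma_a$. Those of $B$ have weights $r_i+f_a$ and eigenvalues $\beta_i\gamma_a$.

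All states of non-zero weight are massive. At each non-zero weight, the eigenvalues in $A$ and in $B$ therefore agree. We have to show that they also agree at weight zero. If there is at most one such state, this follows from $\det_Ah=\det_Bh=1$. Suppose then that there are at least two.

The one-parameter subgroup itself is balanced, so eq.(\ref{wedge}) holds along it. By analyticity, one of the two factors vanishes identically near the identity. Thus either $L=F=R^\star$, or $F$ is real and $L=R$. If two zero-weight states differ in both $i$ and $a$, tracelessness gives $l=f$ up to ordering. Otherwise they share $i$, so that two $f_a$ coincide, or they share $a$, so that two $l_i$ coincide. Up to ordering and rescaling, this leaves five cases.

\begin{itemize}
\item $l=f=-r$, with $f_1>f_2>f_3$. The two extreme weights give $\alpha_1/\gamma_1=\beta_3\gamma_3$ and $\alpha_3/\gamma_3=\beta_1\gamma_1$. Two of the three zero-weight eigenvalues thus agree, and the determinant fixes the third.

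\item $l=f=-r=(1,1,-2)$. Put $v=\beta_3\gamma_3$ and $w=\alpha_3/\gamma_3$. After reordering, the weights $\pm3$ give $\alpha_i=v\gamma_i$ and $\beta_i=w/\gamma_i$ for $i=1,2$. The determinants give $v^2w=vw^2=1$, so $v=w$. Then $h_L=vh_F$ and $h_R=vh_F^{-1}$, which is balanced.

\item $l=r=(1,1,-2)$, $f=(1,0,-1)$. Weight $2$ gives $\{\alpha_i/\gamma_3\}=\{\beta_i\gamma_1\}$ for $i=1,2$. Multiplying by $\gamma_3/\gamma_1$ gives the required $\{\alpha_i/\gamma_1\}=\{\beta_i\gamma_3\}$.

\item $l=r=0$, $f=(1,0,-1)$. Weight $1$ gives $\{\alpha_i\}=\{\beta_i/\gamma_2\}$, and the determinant gives $\gamma_2^3=1$. Hence $\{\alpha_i/\gamma_2\}=\{\beta_i\gamma_2\}$.

\item $l=r=(1,0,-1)$, $f=0$. Put $c_i=\beta_i/\alpha_i$. The weights $\pm1$ give $\{1/\gamma_a\}=\{c_1\gamma_a\}=\{c_3\gamma_a\}$. So $c_1^3=1$, and multiplication by $c_1/c_3$ permutes the $\gamma_a$. Since $c_2=1/(c_1c_3)=c_1\,(c_1/c_3)$, also $\{1/\gamma_a\}=\{c_2\gamma_a\}$.
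\end{itemize}
In every case $h$ is balanced, and decoupling holds for all $m$.

\medskip\noindent (iii) Global anomalies: The group which acts faithfully on the pre-leptons is
\begin{equation}
 \hat G=\big(SU(3)_{\ell C}\times G\big)/Z_3^2~.
\end{equation}
Once the triangle anomalies agree, any remaining mismatch is a homomorphism from $\Omega_5^{\rm Spin}(B\hat G)$ to $U(1)$ \cite{GEM}. Without the quotient this bordism group vanishes, because $Sq^2c_2=c_3$ in each factor, just as for $SU(3)^3$ \cite{DGL}. In the spectral sequence of the fibration $B\hat G\rightarrow K(Z_3^2,2)$, the only non-zero entry of total degree five is then
\begin{equation}
 H_5\big(K(Z_3^2,2);\mathbb Z\big)=\mathrm{Tor}(Z_3,Z_3)=Z_3~.
\end{equation}
It therefore suffices to test one bundle with $\int w_L\,\beta w_F\neq0$. Here $w_L,w_F$ are the mod $3$ classes which obstruct lifting the bundle to $SU(3)_L$ and $SU(3)_F$, and $\beta$ is the Bockstein map.

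Let $X$ be the cyclic shift matrix. The elements
\begin{equation}
 \big(X^p\Omega^{q-t},\,X^p\Omega^{q},\,X^p\Omega^{q+t},\,X^p\Omega^{t}\big)~,
\end{equation}
listed in the order $\ell C,L,R,F$, form a subgroup $Z_3^3\subset\hat G$. On $(S^3/Z_3)\times T^2$, take the flat bundle with holonomy $p$ on the lens space and holonomies $q,t$ on the two circles. Viewing $p,q,t$ as cohomology classes, $w_L=\pm pq$ and $w_F=\pm pt$. Hence $\int w_L\,\beta w_F=\pm\int p\,\beta p\,q\,t\neq0$.

On this $Z_3^3$, the characters of $\lambda_L$, of $\bar\lambda_L$ and of every lepton multiplet vanish away from the identity. The decuplet character takes only the values $10$ and $1$. The elementary and the composite fermions are thus both real under $Z_3^3$, and neither set has an anomaly on this bundle. There is no global mismatch. For $n=1$ the relevant group is $SU(3)^3/Z_3$, whose fifth spin bordism group vanishes \cite{DGL}.

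\medskip
This completes the classification. The solution $S_1$ has $54+27+20=101$ Weyl components. It remains the smallest even if more constituents are allowed. Indeed, eq.(\ref{dark}) holds regardless, and $\rho$ must have triality one, so its constituents have dimensions $3,6,15,\dots$. Without mirrors $\rho=3$, which fails on the $(8,2)$. With three mirror families $\rho=6^\star-3$, which is $S_1$. With more, there are at least nine families and six mirrors, that is, at least $135$ states. Together with section \ref{sec:count}, this also shows that mirror leptons are unavoidable in a natural exotic-free spectrum for every $n>1$.

The mirrors need not stay light. Let $\ell_{ab}$ denote the sextet and $\tilde\ell_c$ the mirror triplet. A family octet $T=\mathrm{diag}(t_1,t_2,t_3)$ with distinct entries allows the mass term
\begin{equation}
 \epsilon^{acd}\,T_d^{\,b}\,\ell_{ab}\,\tilde\ell_c~.
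\end{equation}
It pairs the mirrors with $\ell_{12},\ell_{23},\ell_{13}$, and leaves exactly three families $\ell_{11},\ell_{22},\ell_{33}$. The decuplets $\Lambda$ can become massive once $SU(3)_F$ is fully broken. The lepto/dark portal of \cite{D} survives, through the allowed couplings $\phi_A\ell\Lambda$ and $\phi_S^\dagger\tilde\ell\Lambda$.

\section{Broken pre-lepton number}
\label{sec:V}

Suppose now that $U(1)_V$ is unbroken. It must then be included in the matching equations and in every $H$. A natural spectrum stays natural when its $V$ charges are ignored, so for our main result only $n=1$ and $n=3$ need be examined. We exclude both, for arbitrary composites, exotic or not.

Let $d$ denote dimension and $I$ the Dynkin index, with $I(3)=1$. The $SU(3)_L^2U(1)_V$ equation reads
\begin{equation}
 \sum V\,I(r_L)\,d(r_R)\,d(r_F)=n~.
 \label{VLL}
\end{equation}
We need three facts about an $SU(3)$ representation $r$ with character $\chi$. First, $d(r)\equiv\chi(\Omega)$ modulo $3$, because the eigenvalues $\omega$ and $\omega^2$ occur equally often. Second, $\chi(\Omega)=0$ for non-zero triality, because $\Omega$ is conjugate to $\omega\Omega$. Third, $3$ divides $I(r)$ for zero triality, because the weights of $\mathrm{diag}(1,1,-2)$ are then multiples of $3$, and their squares add up to $6I(r)$.

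In a composite, $r_L$ and $r_R$ have opposite trialities. Every term of eq.(\ref{VLL}) is therefore divisible by $3$, and $n=1$ is excluded. This is the argument of \cite{PW,C2}.

For $n=3$ that argument no longer applies. In fact, the matching equations left unsolved in \cite{D} do have an integer solution, which adds only real representations of $G$ to $S_0$:
\begin{equation}
 \begin{array}{|c|c||c|c|c|c|}
 \hline \text{states} & V & VL^2 & VR^2 & VF^2 & V~\text{and}~V^3\\ \hline
 \hline (3,3^\star,3) & +1 & 9 & 9 & 9 & 27\\
 \hline (1,1,10^\star) & -1 & 0 & 0 & -15 & -10\\
 \hline (8,1,1) & -1 & -6 & 0 & 0 & -8\\
 \hline 2\,(1,8,1) & -1 & 0 & -12 & 0 & -16\\
 \hline (1,1,8) & +1 & 0 & 0 & 6 & 8\\
 \hline (1,1,1) & -1 & 0 & 0 & 0 & -1\\ \hline
 \hline \text{pre-leptons} & \pm\frac13 & 3 & -3 & 0 & 0\\
 \hline \end{array}
\end{equation}
It is decoupling which forbids an unbroken $U(1)_V$, as we now show.

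Let $\chi_V$ be the $G$ character of the left handed composites of charge $V$. Decoupling requires $\chi_V=\chi_{-V}^\star$ at balanced elements. Therefore
\begin{equation}
 g=\sum_{V>0}V\,(\chi_V-\chi_{-V}^\star)
\end{equation}
vanishes at all of them. Evaluate $g$ at
\begin{equation}
 h_L=\mathrm{diag}(x,x^{-1},1)~,\qquad h_R=\mathrm{diag}(y,y^{-1},1)~,\qquad h_F=\Omega~.
\end{equation}
This element is balanced whenever $x^3=y^{\pm3}$. Hence
\begin{equation}
 g=(x^3+x^{-3}-y^3-y^{-3})\,Q(x,y)~,
\end{equation}
where the Laurent polynomial $Q$ has integer coefficients, since the divisor is monic in $x$. Setting $y=1$, $x=e^{i\theta}$ and comparing the $\theta^2$ terms gives
\begin{equation}
 \sum V\,I(r_L)\,d(r_R)\,\chi_{r_F}(\Omega)=9\,Q(1,1)~.
 \label{nine}
\end{equation}

For $n=3$, the three trialities of a composite are either all zero or all non-zero. So $I(r_L)d(r_R)$ is always divisible by $3$, and so is $d(r_F)-\chi_{r_F}(\Omega)$. The left hand sides of eqs.(\ref{VLL}) and (\ref{nine}) thus agree modulo $9$. This would require $3\equiv0$ modulo $9$. Pre-lepton number must be broken.

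It can be broken by renormalizable couplings. Introduce one scalar $\Sigma\sim(3;1,3^\star,6)$ of $SU(3)_{\ell C}\times G$, with the quantum numbers of the pair $\lambda_R\lambda_R$. Along with the Higgs field $\phi_S\sim(1;3^\star,3,6)$, allow the interactions
\begin{equation}
 \Sigma\,\bar\lambda_L\bar\lambda_L~,\qquad \Sigma^3~,\qquad
 \phi_S\,\lambda_L\bar\lambda_L~,\qquad \phi_S^3~.
 \label{ints}
\end{equation}
Each cubic scalar term is contracted with four epsilon tensors. The surviving phases of $\lambda_L$ and $\bar\lambda_L$ obey $\eta_{\bar\lambda}^6=(\eta_\lambda\eta_{\bar\lambda})^3=1$. They are generated by the centers of $SU(3)_{L,R}$ and by fermion parity, so no extra phase symmetry remains to be matched. Leptocolor stays asymptotically free, with one-loop coefficient $11-6-3=2$.

\section{Epilogue}

Composite leptons with elementary quarks can meet both of 't Hooft's conditions. The conditions are restrictive enough to fix most of the model. Among exotic-free three-body spectra, they single out $SU(3)_F$ as the only non-trivial family group of the series $SU(n)_F$. They determine the neutral sector from the leptons, require mirror families, and require pre-lepton number to be broken.

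Several limitations should be kept in mind.
\newline (i) Naturalness is a consistency test. We have not shown that leptocolor actually confines into $S_1$. If the couplings (\ref{ints}) and the flavor gauge couplings are negligible, the theory is nine-flavor QCD, whose matching equations have no integer solution \cite{C2}. The additional interactions are therefore expected to be strong at the leptocolor scale.
\newline (ii) Decoupling is a hypothesis. The Vafa--Witten argument \cite{VW} does not cover Yukawa couplings, and a phase transition as a function of the pre-lepton mass can evade the condition \cite{PW,DP}. Our exclusions, that of $S_0$ included, depend on it. The solutions with odd $b$ need no such transition.
\newline (iii) We have not classified spectra with exotic trinification charges. Nor have we excluded odd $n\geq5$ when mirror leptons and states with more than three constituents are both present.
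\newline (iv) The scalar potential, its hierarchies, and the fermion masses and mixings are not addressed.

\begin{thebibliography}{99}

\bibitem{tHooft} G. 't Hooft, \emph{Naturalness, chiral symmetry, and spontaneous chiral symmetry breaking}, NATO Sci. Ser. B {\bf 59} (1980) 135.

\bibitem{AC} T. Appelquist and J. Carazzone, \emph{Infrared singularities and massive fields}, Phys. Rev. D {\bf 11} (1975) 2856.

\bibitem{PW} J. Preskill and S. Weinberg, \emph{``Decoupling'' constraints on massless composite particles}, Phys. Rev. D {\bf 24} (1981) 1059.

\bibitem{Schwimmer} A. Schwimmer, \emph{Anomaly equations and superalgebras}, Nucl. Phys. B {\bf 198} (1982) 269.

\bibitem{VW} C. Vafa and E. Witten, \emph{Restrictions on symmetry breaking in vector-like gauge theories}, Nucl. Phys. B {\bf 234} (1984) 173.

\bibitem{C1} L. Ciambriello, R. Contino, A. Luzio, M. Romano and L.-X. Xu, \emph{Proof of chiral symmetry breaking from anomaly matching in QCD-like theories}, Phys. Rev. D {\bf 110} (2024) 114035 [arXiv:2212.02930].

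\bibitem{C2} L. Ciambriello, R. Contino, A. Luzio, M. Romano and L.-X. Xu, \emph{A novel strategy to prove chiral symmetry breaking in QCD-like theories}, arXiv:2404.02967.

\bibitem{Dobrescu} B. A. Dobrescu, \emph{A model of quark and lepton compositeness}, arXiv:2112.15132.

\bibitem{Assi} B. Assi, R. Plestid, A. Sengupta and J. Zupan, \emph{The flavour of SU(15) composite quarks and leptons}, arXiv:2608.00166.

\bibitem{FL} R. Foot and H. Lew, \emph{Quark-lepton-symmetric model}, Phys. Rev. D {\bf 41} (1990) 3502.

\bibitem{tri} A. de R\'ujula, H. Georgi and S. L. Glashow, in \emph{Fifth Workshop on Grand Unification}, World Scientific (1984).

\bibitem{BMW} K. S. Babu, E. Ma and S. Willenbrock, \emph{Quark-lepton quartification}, Phys. Rev. D {\bf 69} (2004) 051301.

\bibitem{Ma} E. Ma, \emph{Triplicity of quarks and leptons}, arXiv:hep-ph/0502024.

\bibitem{D} A. Davidson, \emph{Are leptons as elementary as quarks?}, arXiv:2210.16177.

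\bibitem{GP} H. Georgi and J. Preskill, \emph{Composite fermions without U(1)'s}, Phys. Lett. B {\bf 156} (1985) 369.

\bibitem{RS} J. Rosenblatt and P. D. Seymour, \emph{The structure of homometric sets}, SIAM J. Alg. Disc. Meth. {\bf 3} (1982) 343.

\bibitem{GEM} I. Garc\'ia-Etxebarria and M. Montero, \emph{Dai-Freed anomalies in particle physics}, JHEP {\bf 08} (2019) 003 [arXiv:1808.00009].

\bibitem{DGL} J. Davighi, B. Gripaios and N. Lohitsiri, \emph{Global anomalies in the Standard Model(s) and beyond}, JHEP {\bf 07} (2020) 232 [arXiv:1910.11277].

\bibitem{DP} S. Dimopoulos and J. Preskill, \emph{Massless composites with massive constituents}, Nucl. Phys. B {\bf 199} (1982) 206.

\end{thebibliography}

\end{document}
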